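\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fed}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\hC{\widehat{\mathbb{C}}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\newcommand{\matu}{\mathcal{U}(n)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Interlacing of eigenvalues for normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given two lists of $n$ complex numbers, we prove that they are the spectra of two normal matrices whose difference has rank at most $k$ if and only if they interlace along a real algebraic curve
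$$
p(z,\bar z)=0
$$
of degree at most $k$ in each variable. As a consequence we solve, in every codimension, the imbedding problem of Fan and Pall: a normal matrix is a compression of codimension $k$ of another one if and only if their eigenvalues interlace along a real plane curve of degree $k$. Finally, we bound the $\ell^1$ matching distance between the spectra of two normal matrices, with constants that depend on the rank of their difference but not on their size.
\end{abstract}

\section{Introduction}

If two Hermitian matrices differ by a matrix of rank one, or if one of them is obtained from the other by deleting a row and the corresponding column, then their eigenvalues alternate on the real line. These theorems of Weyl and Cauchy have versions for rank $k$ and codimension $k$, and the resulting inequalities are also sufficient for the existence of the matrices \cite{thompson,fp}.

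Consider next unitary matrices. Now the eigenvalues alternate on the unit circle, and a good deal more of the Hermitian theory survives. Antezana, Larotonda and Varela \cite{alv} proved that, for $Z$ Hermitian with $\|Z\|\le\pi$, the path $Ue^{itZ}$ is optimal in the unitary group $\matu$ for every convex and unitarily invariant Lagrangian. Thus the exponent $Z$ takes the place of the difference of two Hermitian matrices, for all unitarily invariant norms at once.

In both cases the spectrum lies on a curve which is known beforehand, so the eigenvalues can be put in order. What remains of interlacing for normal matrices, whose eigenvalues can be anywhere in the plane? We study two forms of this question.

\begin{problem}\label{p1}
Given $\alpha,\beta\in\C^n$ and $k\ge1$, decide whether there are normal matrices $A,B$, with eigenvalues $\alpha,\beta$, such that $\rk(A-B)\le k$.
\end{problem}

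For $k=1$ it is known that the eigenvalues that move must lie on a circle or on a line \cite{ionascu}. For arbitrary $k$, Glebsky and Rivera \cite{gr} showed that the numbers of eigenvalues of $A$ and of $B$ in any disc differ by at most $k$. We will see that this condition is far from sufficient.

\begin{problem}\label{p2}
Given normal matrices $A$ and $B$, of sizes $n$ and $n-k$, decide whether $B$ is a compression of $A$, that is, a principal submatrix of $U^*AU$ for some $U\in\matu$.
\end{problem}

This is the imbedding problem of Fan and Pall \cite{fp}, who settled the case $k=1$ in 1957: once the common eigenvalues are discarded, the others must be collinear and alternate. For $k\ge2$ they need not be collinear. Necessary conditions of minimax type were given by Carlson and de S\'a \cite{cs} and by Queir\'o and Duarte \cite{qd}. The case where $B$ is a scalar matrix, which arises in quantum error correction, was solved by Li and Sze \cite{ls}, and the case where $B$ has size two was studied by Holbrook, Mudalige and Pereira \cite{hmp}. To our knowledge, for no $k\ge2$ was a necessary and sufficient condition known in either problem.

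In this article we solve both problems, for every $k$ and with no genericity assumption (Theorems \ref{principal} and \ref{fanpall}). The answer is that interlacing survives, provided that the curve is allowed to depend on the matrices. In Problem \ref{p1} the eigenvalues must interlace along a real algebraic curve of degree at most $k$ in each of the variables $z,\bar z$. In Problem \ref{p2} the curve has total degree $k$; for instance, hyperbolas play in codimension two the role that lines play in codimension one. In both problems there is no other restriction.

The curve is found in the unitary group. For $z$ outside the spectrum of a normal matrix $A$, the matrix
$$
W_A(z)=(A^*-\bar z)^{-1}(A-z)
$$
is unitary. Join $-W_B(z)$ to $W_A(z)$ by an optimal path, with exponent $Z$. The uniqueness theorems of \cite{alv} stop at the point where $Z$ has an eigenvalue $\pm\pi$. Our curve is, up to finitely many points, the set of those $z$ where the number of such eigenvalues increases. The jumps of the trace of $Z$ give it an orientation, which reverses precisely at the eigenvalues. This count of jumps is the one that defines the Maslov index \cite{arnold}.

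The converse rests on the residue theorem and on the theorem of Riemann--Roch. That commuting operators with a defect of finite rank are governed by an algebraic curve is a discovery of Liv\v sic \cite{lkmv}. The construction of matrices from line bundles on the curve, with a choice of signs on its real components, was developed by Vinnikov \cite{vinnikov} and by Ball and Vinnikov \cite{bv}, and our construction is in that spirit.

Since the length of a curve is controlled by its degree, we also obtain metric consequences. The eigenvalues of two normal contractions which differ by a matrix of rank $k$ can be matched so that the \emph{sum} of the $n$ distances is at most $\pi k$, and this is sharp (Theorem \ref{esfera}). For arbitrary normal matrices that sum is at most a constant times $k\|A-B\|_1$ (Theorem \ref{traza}).

\section{Preliminaries}

We write $\|T\|$ for the spectral norm of a matrix, $|T|=\sqrt{T^*T}$ for its modulus, and $\|T\|_1=\tr|T|$ for its trace norm. Eigenvalues are always repeated according to their multiplicity. The Riemann sphere is $\hC=\C\cup\{\infty\}$. Given two lists $\alpha,\beta\in\hC^{\,n}$ and $w\in\hC$, we put
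$$
\delta(w)=\#\{j:\alpha_j=w\}-\#\{j:\beta_j=w\}.
$$

\subsection{Real algebraic curves}

Polynomial functions on the plane will be written in the variables $z=x+iy$ and $\bar z$.

\begin{fed}
A \emph{curve} is a non-zero real-valued polynomial $p=\sum c_{ij}z^i\bar z^j$. Its \emph{order} is its degree in $z$, which equals its degree in $\bar z$. Its \emph{degree} is its total degree. Its zero set in $\C$ is denoted by $\Gamma_p$.
\end{fed}

Circles and lines have order one, and the order of a product is the sum of the orders. We collect the standard facts that we need.

\begin{pro}\label{curvas}
Let $p$ be a curve of order at most $k$.
\begin{enumerate}
\item[(C1)] Polynomials with no common factor have finitely many common zeros. An irreducible element of $\C[z,\bar z]$ with infinitely many zeros in the plane is a constant multiple of a real-valued one.
\item[(C2)] There is a finite set $F\subset\hC$, which may be enlarged at will, such that $\Gamma_p\setminus F$ is a finite disjoint union of smooth open arcs with ends in $F$. On each arc $e$ exactly one irreducible factor of $p$ vanishes, and it does so with non-zero gradient. Every small circle around a point $w\in F$ crosses the arcs transversally, once for each end at $w$.
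\item[(C3)] Let $m_e$ be the exponent in $p$ of the factor that vanishes on $e$. A circle or line which is not contained in $\Gamma_p$ meets the arcs in at most $2k$ points, when the points of $e$ are counted $m_e$ times.
\end{enumerate}
\end{pro}
\begin{proof}
The first assertion of (C1) is B\'ezout's theorem, and the second follows by applying it to the polynomial and its complex conjugate. For (C2) see \cite[Chapter 9]{bcr}. For (C3), note that $p$ restricts to a trigonometric polynomial of degree at most $k$ on a circle, and to a polynomial of degree at most $2k$ on a line.
\end{proof}

\subsection{Interlacing along a curve}

\begin{fed}\label{entrelazan}
An \emph{orientation} of a curve $p$ consists of a set $F$ as in (C2), and of $m_e$ copies of each arc $e$, each copy with a direction of its own. Let $\mathrm{out}(w)$ and $\mathrm{in}(w)$ be the numbers of copies that start and that end at $w$. Two lists $\alpha,\beta\in\hC^{\,n}$ \emph{interlace along} $p$ if, for some orientation,
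\begin{equation}\label{balance}
\mathrm{out}(w)-\mathrm{in}(w)=2\,\delta(w)\qquad\text{for every } w\in\hC .
\end{equation}
\end{fed}

\begin{rem}\label{significado}
Suppose that $p$ has no multiple factors and that the closure of $\Gamma_p$ in $\hC$ is smooth. Then \eqref{balance} has the expected meaning: after deleting the common entries of $\alpha$ and $\beta$, the remaining ones are distinct points of the curve, and they alternate along each connected component. Every arc is directed from an $\alpha$ to the next $\beta$.

The definition also takes care of singular and multiple curves. For instance, two real lists interlace along $p=y^k$ if and only if the numbers of their entries in any interval differ by at most $k$. This is the condition of the Hermitian theory.
\end{rem}

\begin{rem}\label{moebius}
Interlacing along a curve of order at most $k$ is preserved by M\"obius transformations. Indeed, if $\psi(z)=(az+b)/(cz+d)$, then $|cz+d|^{2k}\,p(\psi(z))$ is again a curve of order at most $k$, and $\psi$ carries its arcs to those of $p$ with the same multiplicities.
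\end{rem}

\section{Perturbations of bounded rank}\label{rango}

In this section we solve Problem \ref{p1}. We first construct the curve of a pair of normal matrices, and then we construct a pair of normal matrices from a curve.

\subsection{The eigenvalues interlace}\label{necesario}

Let $A,B$ be normal $n\times n$ matrices with eigenvalues $\alpha,\beta$, and assume that $V=A-B$ has rank at most $k$. Let $\Sigma$ be the union of the two spectra. For $z\notin\Sigma$ put
$$
G(z)=W_B(z)^*\,W_A(z)\in\matu,\qquad \Delta(z)=\frac{\det(A-z)}{\det(B-z)} .
$$
Then $\det G=\Delta/\overline\Delta$, and $\delta(w)$ is the order of the rational function $\Delta$ at $w$.

\begin{lem}\label{haz}
There are an integer $\rho\ge0$, a curve $p$ of order at most $k$ and a finite set $F\supset\Sigma$ with the following properties. For $z\notin F$, the rank of $G(z)-1$ is at most $\rho$. Moreover, near each point outside $F$, the product of the $\rho$ largest singular values of $G(z)-1$ lies between two positive constant multiples of $|p(z)|$.
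\end{lem}
\begin{proof}
Since $A$ is normal, $W_A(z)(A^*-\bar z)=A-z$. Therefore
\begin{align*}
P(z)&:=(B^*-\bar z)\big(W_A(z)-W_B(z)\big)(A^*-\bar z)\\
&\phantom{:}=(B^*-\bar z)(A-z)-(B-z)(A^*-\bar z)\\
&\phantom{:}=(B^*A-BA^*)+zV^*-\bar zV .
\end{align*}
Since $B$ is normal,
\begin{equation}\label{GP}
G(z)-1=(B-z)^{-1}\,P(z)\,(A^*-\bar z)^{-1}.
\end{equation}
As $V$ and $V^*$ have rank at most $k$, every minor of $P$ has degree at most $k$ in $z$ and at most $k$ in $\bar z$.

Let $\rho$ be the largest rank of $P(z)$, and consider the greatest common divisor in $\C[z,\bar z]$ of the $\rho\times\rho$ minors (it is $1$ if $\rho=0$). Let $p$ be the product, with their exponents, of those of its irreducible factors that have infinitely many zeros in the plane. By (C1) we may take $p$ real-valued. It divides a non-zero minor, so its order is at most $k$.

Again by (C1), the quotients of the minors by $p$ have finitely many common zeros in the plane. Let $F$ contain these points and $\Sigma$. Outside $F$, the norm of the exterior power $\Lambda^\rho P(z)$ is locally comparable to $|p(z)|$. By \eqref{GP} the same holds for the norm of $\Lambda^\rho(G(z)-1)$, which is the product in the statement.
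\end{proof}

Enlarge $F$ so that (C2) holds. For $z\notin F\cup\Gamma_p$, the matrix $G(z)$ has exactly $\rho$ eigenvalues different from $1$. Write them as $e^{i\phi_j}$ with $0<\phi_j<2\pi$, and define
$$
\eta(z)=\sum_{j=1}^{\rho}(\phi_j-\pi).
$$
This is the trace of the exponent $Z$ of the introduction, with the eigenvalues $\pm\pi$ left out. It is continuous outside $F\cup\Gamma_p$, because there the multiplicity of the eigenvalue $1$ is constant. Since $e^{i\eta}=(-1)^\rho\Delta/\overline\Delta$, for any local branch of $\arg\Delta$ the function
$$
N(z)=\frac{2\arg\Delta(z)-\eta(z)}{2\pi}
$$
is locally constant outside $F\cup\Gamma_p$.

Fix a provisional direction on each arc $e$. Let $\nu_e$ be the value of $N$ on the left of $e$ minus its value on the right. This number does not depend on the branch of the argument, and it is constant along $e$.

\begin{lem}\label{salto}
The number $\nu_e$ is an integer, $|\nu_e|\le m_e$, and $\nu_e\equiv m_e \pmod 2$.
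\end{lem}
\begin{proof}
Let $z(t)$ be a segment that crosses $e$ transversally at $t=0$. The family $G(z(t))$ is analytic and unitary, so its eigenvalues can be labelled as analytic functions of $t$ near $0$ \cite[Theorem II.1.10]{kato}. Exactly $n-\rho$ of them are identically $1$. Among the others, write those that take the value $1$ at $t=0$ as $e^{i\theta_l(t)}$, where
$$
\theta_l(t)=c_l\,t^{d_l}+O(t^{d_l+1}),\qquad c_l\in\R\setminus\{0\},\quad d_l\ge1 .
$$
The singular values of the normal matrix $G-1$ are the moduli of its eigenvalues, and $p(z(t))$ vanishes to order $m_e$. So Lemma \ref{haz} gives $\sum_l d_l=m_e$.

The contribution of $e^{i\theta_l}$ to $\eta$ is $\theta_l-\pi\,\mathrm{sign}\,\theta_l$. At $t=0$ it jumps by $\pm2\pi$ if $d_l$ is odd, and it has equal one-sided limits if $d_l$ is even. The other contributions, and $\arg\Delta$, are continuous. Hence $\nu_e$ is a sum of signs, one for each odd $d_l$.
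\end{proof}

\begin{pro}\label{ida}
The eigenvalues of $A$ and $B$ interlace along $p$.
\end{pro}
\begin{proof}
By Lemma \ref{salto}, we can give the provisional direction to $(m_e+\nu_e)/2$ copies of $e$, and the opposite direction to the other $(m_e-\nu_e)/2$.

Let $w\in F\cap\C$, and go once counterclockwise along a small circle around $w$, continuing $\arg\Delta$. The function $\eta$ returns to its initial value, while $\arg\Delta$ increases by $2\pi\delta(w)$. So the jumps of $N$ add up to $2\delta(w)$. On the other hand, we cross from right to left the arcs whose provisional direction leaves $w$, and from left to right those whose provisional direction enters $w$. So the same jumps add up to $\mathrm{out}(w)-\mathrm{in}(w)$.

This proves \eqref{balance} on $F\cap\C$, and both sides vanish on $\C\setminus F$. Each side has total sum zero over $\hC$, so the equation also holds at $\infty$.
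\end{proof}

\subsection{Every interlacing is attained}

We begin with an irreducible curve $q$ of order $k$, such that $\Gamma_q$ is infinite and bounded, and with a fixed orientation of $q$.

Let $X$ be the compact Riemann surface of the complex curve $q(z,w)=0$. On it, $z$ is a meromorphic function of degree $k$. The map $(z,w)\mapsto(\bar w,\bar z)$ induces an antiholomorphic involution $\tau$ of $X$, whose fixed set $X^\tau$ is a finite disjoint union of circles. For a meromorphic function $f$ we put $f^\tau=\overline{f\circ\tau}$, and we say that $f$ is \emph{real} if $f^\tau=f$. A meromorphic differential $\omega$ is real if $\tau^*\omega=\overline\omega$.

The function $z$ maps $X^\tau$, minus finitely many points, diffeomorphically onto the union of the arcs of $q$. In particular it has no poles on $X^\tau$. The orientation of $q$ gives a direction to $X^\tau$ outside those finitely many points. At each of them, either the direction goes through, or the point is a \emph{source}, or it is a \emph{sink}. Let $\cA$ be the set of sources and $\cB$ the set of sinks. They have the same cardinality $s$, and for every $v\in\hC$,
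\begin{equation}\label{fuentes}
\mathrm{out}(v)-\mathrm{in}(v)=2\,\#\{a\in\cA:z(a)=v\}-2\,\#\{b\in\cB:z(b)=v\}.
\end{equation}

The next lemma is a form of a theorem of Witt \cite{witt}. We include its short proof.

\begin{lem}\label{diferencial}
There is a real meromorphic differential $\omega$ on $X$ which is positive in the given direction at all but finitely many points of $X^\tau$.
\end{lem}
\begin{proof}
The differential $\omega_0=d(z+w)$ is real, and it is non-zero because $\Gamma_q$ is not a vertical line. Its sign in the given direction is a function $\varepsilon$ on $X^\tau$, defined and locally constant outside a finite set. Choose a smooth function $g$ on $X^\tau$ with sign $\varepsilon$, having simple zeros at the points where $\varepsilon$ changes and no other zeros.

Since $X$ is a smooth projective curve defined over $\R$, it has an embedding in a projective space, with coordinates $x_i$, in which $\tau$ is complex conjugation. The real functions $x_ix_j/\sum_l x_l^2$ embed $X^\tau$ smoothly in a Euclidean space. By the theorem of Weierstrass, the real meromorphic functions without poles on $X^\tau$ are therefore dense in $C^1(X^\tau,\R)$.

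A dense subspace meets every closed subspace of finite codimension in a dense subset of it. So there is such a function $h$ which vanishes at the zeros of $g$ and is as close to $g$ in $C^1$ as we wish. Then $h$ has the sign of $g$, and we take $\omega=h\omega_0$.
\end{proof}

\begin{pro}\label{modelo}
There are normal matrices $A,B$, with eigenvalues $(z(a))_{a\in\cA}$ and $(z(b))_{b\in\cB}$, such that $\rk(A-B)\le k$.
\end{pro}
\begin{proof}
Let $\omega$ be as in Lemma \ref{diferencial}, let $K=\dv\omega$, and regard $\cA$ and $\cB$ as divisors. At a point $c\in X^\tau$, take a local coordinate $t$ with $t(c)=0$ and $t\circ\tau=\bar t$, and write
$$
\omega=\gamma_c\,t^{m}\,(1+O(t))\,dt,\qquad\gamma_c\in\R\setminus\{0\}.
$$
The integer $m$ is odd exactly when $c\in\cA\cup\cB$. Moreover $\gamma_c>0$ at the sources and $\gamma_c<0$ at the sinks. Thus the divisor $K+\cA+\cB$ is invariant under $\tau$ and has even multiplicity at every fixed point. Consequently there is a divisor $D$ such that
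\begin{equation}\label{divisor}
K+\cA+\cB=D+\tau D .
\end{equation}

Let $L(D)$ be the space of meromorphic functions $f$ with $\dv f\ge-D$, together with $f=0$. For $f\in L(D)$ and $c\in\cA\cup\cB$ define
$$
f[c]=|\gamma_c|^{1/2}\,\lim_{t\to0}t^{D(c)}f .
$$
By \eqref{divisor}, the differential $ff^\tau\omega$ has at most simple poles, all of them in $\cA\cup\cB$. Its residue is $|f[a]|^2$ at $a\in\cA$ and $-|f[b]|^2$ at $b\in\cB$. The residue theorem gives
\begin{equation}\label{isometria}
\sum_{a\in\cA}|f[a]|^2=\sum_{b\in\cB}|f[b]|^2 .
\end{equation}
Hence the two maps
$$
R_\cA f=(f[a])_{a\in\cA},\qquad R_\cB f=(f[b])_{b\in\cB}
$$
have the same kernel, namely $L(D-\cA-\cB)$. By \eqref{divisor}, $f\mapsto f^\tau$ is a conjugate linear bijection of this kernel onto $L(K-D)$. If $g$ is the genus of $X$, then \eqref{divisor} also gives $2\deg D=2g-2+2s$. So, by the theorem of Riemann--Roch, both maps have rank
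$$
\dim L(D)-\dim L(K-D)=\deg D-g+1=s .
$$
They are therefore onto, and by \eqref{isometria} there is a unitary map $U:\C^\cA\to\C^\cB$ such that $R_\cB=UR_\cA$. Define normal matrices on $\C^\cA$ by
$$
A=\diag\big(z(a)\big),\qquad B=U^*\diag\big(z(b)\big)\,U .
$$

Let $E$ be the divisor of poles of $z$. It has degree $k$, so $L(D-E)$ has codimension at most $k$ in $L(D)$. If $f\in L(D-E)$, then $zf\in L(D)$ and $(zf)[c]=z(c)f[c]$. It follows that
$$
AR_\cA f=R_\cA(zf)=U^*R_\cB(zf)=BR_\cA f .
$$
Thus $A-B$ vanishes on a subspace of codimension at most $k$.
\end{proof}

At a singular point of a curve, a source on one branch may lie over a sink on another. This produces a common eigenvalue, which the following lemma removes.

\begin{lem}\label{cancelar}
Suppose that $\alpha,\beta\in\C^n$ are the eigenvalues of two normal matrices whose difference has rank at most $k$. Then the same holds for the lists obtained by adjoining or by deleting a common entry.
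\end{lem}
\begin{proof}
To adjoin an entry, take a direct sum. To delete one, we may assume that it is $0$. Then there are diagonal matrices $A_0=0\oplus A'$ and $B_0=0\oplus B'$, with entries $\alpha$ and $\beta$, and a unitary matrix
$$
U=\begin{pmatrix}u&r\\ c&U_0\end{pmatrix},\qquad u\in\C,
$$
such that $\rk(UA_0-B_0U)\le k$. Choose $\zeta\ne u$ with $|\zeta|=1$, and put $\kappa=(\zeta-u)^{-1}$ and $U'=U_0+\kappa\,cr$. For $x\in\C^{n-1}$ we have
$$
U\begin{pmatrix}\kappa\,rx\\ x\end{pmatrix}=\begin{pmatrix}\zeta\kappa\,rx\\ U'x\end{pmatrix},
$$
so $U'$ is unitary. Moreover
$$
U'A'-B'U'=\begin{pmatrix}\kappa c&1\end{pmatrix}(UA_0-B_0U)\begin{pmatrix}\kappa r\\ 1\end{pmatrix}
$$
has rank at most $k$. The matrices $A'$ and $U'^*B'U'$ are as required.
\end{proof}

\begin{teo}\label{principal}
Let $\alpha,\beta\in\C^n$. There exist normal matrices $A,B$, with eigenvalues $\alpha,\beta$, such that $\rk(A-B)\le k$, if and only if $\alpha$ and $\beta$ interlace along a curve of order at most $k$.
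\end{teo}
\begin{proof}
Necessity is Proposition \ref{ida}. Suppose that the lists interlace along a curve $p$ of order at most $k$. Take a point $c\in\C$ outside $\Gamma_p$ and outside both lists. The map $z\mapsto(z-c)^{-1}$ preserves interlacing, by Remark \ref{moebius}. On matrices it preserves normality, and also the rank of the difference, because
$$
(A-c)^{-1}-(B-c)^{-1}=(A-c)^{-1}(B-A)(B-c)^{-1}.
$$
So we may assume that $\Gamma_p$ is bounded.

Let $q_1,\dots,q_m$ be the irreducible factors of $p$ that have infinitely many zeros in the plane, repeated according to their exponents. By (C1) we may take them to be curves, and their orders add up to at most $k$. Each arc $e$ lies on exactly $m_e$ of them. Assign one of the $m_e$ directed copies of $e$ to each of these factors. This gives an orientation to every $q_l$.

Apply Proposition \ref{modelo} to each $q_l$, and take direct sums. We obtain two normal matrices whose difference has rank at most $k$. By \eqref{balance} and \eqref{fuentes}, their lists of eigenvalues have the same function $\delta$ as $\alpha,\beta$. Lemma \ref{cancelar} finishes the proof.
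\end{proof}

\begin{rem}
The curve depends on at most $(k+1)^2-1$ real parameters, whatever $n$ is, and often the eigenvalues determine it. Two curves of order at most $k$ without a common factor meet in at most $2k^2$ points. So, if $\delta\ne0$ at more than $2k^2$ points of an irreducible curve of order $k$, this curve is the only candidate, and it only remains to check the alternation.
\end{rem}

\begin{rem}
Adding \eqref{balance} over a disc and using (C3), we recover the inequality of \cite{gr}. To see that it is not sufficient, take $n$ points $\alpha_j$, no four of them on a circle or a line, and take each $\beta_j$ very close to $\alpha_j$. A circle separates at most three of the pairs, so the condition on discs holds with $k=3$. However, if the $2n$ points are generic, a curve of order $k$ through them must have $(k+1)^2>2n$.
\end{rem}

\section{Normal compressions and matching distances}

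\subsection{The imbedding problem}

Problem \ref{p2} is the particular case of Problem \ref{p1} in which $k$ eigenvalues of $B$ are placed at infinity.

\begin{teo}\label{fanpall}
Let $A$ and $B$ be normal matrices with eigenvalues $\alpha\in\C^n$ and $\beta\in\C^{n-k}$, where $1\le k<n$. Then $B$ is a compression of $A$ if and only if $\alpha$ and $(\beta,\infty,\dots,\infty)\in\hC^{\,n}$ interlace along a curve of degree $k$.
\end{teo}
\begin{proof}
After a translation, we may assume that $A$ and $B$ are invertible. Regard $B$ as acting on a subspace $\cS\subset\C^n$ of dimension $n-k$, let $Q$ be the orthogonal projection onto $\cS$, and let $S=B^{-1}\oplus0$ on $\cS\oplus\cS^\perp$. The kernel of $(A^{-1}-S)A=1-SA$ is
$$
\{u\in\cS:\ Bu=QAu\}.
$$
Hence $B$ is the compression of $A$ to $\cS$ if and only if $\rk(A^{-1}-S)\le k$. Every normal matrix with eigenvalues $(\beta_1^{-1},\dots,\beta_{n-k}^{-1},0,\dots,0)$ arises as such an $S$. By Theorem \ref{principal} and Remark \ref{moebius}, it follows that $B$ is a compression of $A$ if and only if $\alpha$ and $(\beta,\infty,\dots,\infty)$ interlace along a curve $p$ of \emph{order} at most $k$.

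A curve of degree $k$ has order at most $k$, so it remains to show that the degree $d$ of such a $p$ equals $k$. By \eqref{balance}, at least $2k$ copies of arcs end at $\infty$. A large circle meets at most $2d$ of them, so $d\ge k$.

For the other inequality, consider $\tilde p(z)=|z|^{2k}p(1/z)$, which vanishes at the origin to order $2k-d$. After a rotation, $y\mapsto\tilde p(iy)$ vanishes at $0$ to that same order. For small $x\neq0$, the polynomial $y\mapsto\tilde p(x+iy)$ then has $2k-d$ small complex roots. So, counting multiplicities, at most $2k-d$ ends of arcs reach the origin from each of the half-planes $x>0$ and $x<0$, and none along $x=0$. Therefore $2k\le2(2k-d)$, that is, $d\le k$.
\end{proof}

The proof shows that the curve has exactly $2k$ unbounded ends, all directed towards infinity. When it is smooth and has no multiple factors, the condition reads as follows. Apart from the common eigenvalues, the eigenvalues alternate along each component, and on each of the $k$ unbounded components the first and the last one belong to $A$.

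For $k=1$ this is the theorem of Fan and Pall. The conics with four unbounded ends are the hyperbolas and the pairs of lines, so the next case is equally explicit.

\begin{cor}
Let $A$ and $B$ be normal, of sizes $n$ and $n-2$. Then $B$ is a compression of $A$ if and only if, after adjoining or deleting common entries, their eigenvalues can be distributed between the two branches of a hyperbola, or between two lines (possibly equal), so that on each branch or line they are distinct and alternate, beginning and ending with an eigenvalue of $A$.
\end{cor}

\subsection{Matching of eigenvalues}

The eigenvalues of two normal matrices can be matched within a dimension-free multiple of the distance between the matrices, both in the Frobenius norm (Hoffman and Wielandt) and in the spectral norm (Bhatia, Davis and McIntosh); see \cite[Chapters VI and VII]{bhatia}, and \cite{tang} for a recent estimate of the largest displacement that takes the rank into account. We know of no such result for the trace norm, where the displacements are added.

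We will use the duality theorem of Kantorovich and Rubinstein, combined with Birkhoff's theorem on doubly stochastic matrices. For any metric $d$, they give
\begin{equation}\label{dualidad}
\min_\sigma\sum_j d(\alpha_j,\beta_{\sigma(j)})=\max_f\sum_w\delta(w)f(w),
\end{equation}
where $\sigma$ runs over the permutations and $f$ over the real $1$-Lipschitz functions. Let $d_S$ be the geodesic distance of $\hC$, identified with the unit sphere by stereographic projection.

\begin{teo}\label{esfera}
Let $A,B$ be normal matrices with eigenvalues $\alpha,\beta$, and let $k=\rk(A-B)$. Then
$$
\min_\sigma\sum_{j=1}^n d_S(\alpha_j,\beta_{\sigma(j)})\le\pi k
\qquad\text{and}\qquad
\min_\sigma\sum_{j=1}^n|\alpha_j-\beta_{\sigma(j)}|\le\pi k\,\max\{\|A\|,\|B\|\}.
$$
Both constants are optimal for every $k$.
\end{teo}
\begin{proof}
Take the curve of Proposition \ref{ida}. By Crofton's formula \cite{santalo}, the length of an arc on the sphere is $\pi$ times its mean number of intersections with a great circle. So (C3) gives $\sum_e m_e\,\mathrm{length}(e)\le2\pi k$. If $f$ is $1$-Lipschitz for $d_S$, then by \eqref{balance}
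$$
2\sum_w\delta(w)f(w)=\sum\big(f(\text{start})-f(\text{end})\big)\le2\pi k,
$$
where the second sum runs over the directed copies of the arcs. With \eqref{dualidad}, this proves the first inequality. The second follows by scaling, because $|z-w|\le d_S(z,w)$ on the closed unit disc.

Finally, let $\alpha$ and $\beta$ consist of the $m$-th roots of $1$ and of $-1$, each repeated $k$ times. They interlace along $(1-|z|^2)^k$, so Theorem \ref{principal} applies. The two minima are $\pi k$ and $2km\sin(\pi/2m)$, and the latter tends to $\pi k$ as $m\to\infty$.
\end{proof}

\begin{rem}
If $\alpha$ and $\beta$ are independent uniform samples of a square, then with high probability their optimal matching has total length of order $\sqrt{n\log n}$ \cite{akt}. So two normal matrices with these spectra differ by a matrix of rank at least $c\sqrt{n\log n}$, although there are curves of order about $\sqrt{2n}$ through all the eigenvalues.
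\end{rem}

To replace the size of the matrices by the size of their difference, we use only the part of the curve where $G(z)$ is far from the identity. We keep the notation of Section \ref{necesario}, and write $E_A,E_B$ for the spectral measures. Consider the positive measure
$$
\mu(Y)=\tr\big[(E_A(Y)+E_B(Y))\,(|V|+|V^*|)\big],
$$
whose total mass is $4\|V\|_1$. Let $D(z,t)$ be the open disc with center $z$ and radius $t$.

\begin{lem}\label{maximal}
If $z\notin\Sigma$ and $\mu(D(z,t))\le t/16$ for every $t>0$, then $-1$ is not an eigenvalue of $G(z)$.
\end{lem}
\begin{proof}
Let $E_i$ and $E_i'$ be the spectral projections of $A$ and $B$ for the annulus $2^i\le|\lambda-z|<2^{i+1}$. By the polar decomposition,
$$
\|E'_jVE_i\|^2\le\tr(E'_j|V^*|)\,\tr(E_i|V|)\le\frac{2^{j+1}}{16}\cdot\frac{2^{i+1}}{16},
$$
and the same bound holds for $V^*$. From the identities
$$
W_A-W_B=(B^*-\bar z)^{-1}(V-V^*W_A)=(V-W_BV^*)(A^*-\bar z)^{-1}
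$$
we obtain
$$
\|E'_j(W_A-W_B)E_i\|\le 2^{-\max(i,j)}\cdot 2\cdot\frac{2^{(i+j)/2}}{8}=\frac14\,2^{-|i-j|/2}.
$$
The blocks with a given value of $i-j$ have orthogonal initial spaces and orthogonal ranges. Therefore
$$
\|G-1\|=\|W_A-W_B\|\le\frac14\sum_{m\in\mathbb Z}2^{-|m|/2}<2 .\qedhere
$$
\end{proof}

\begin{teo}\label{traza}
Let $A,B$ be normal matrices with eigenvalues $\alpha,\beta$, and let $k=\rk(A-B)$. Then
$$
\min_\sigma\sum_{j=1}^n|\alpha_j-\beta_{\sigma(j)}|\le Ck\,\|A-B\|_1,\qquad C=200(\pi+1).
$$
\end{teo}
\begin{proof}
We may assume that $V\neq0$. Let $Y$ be the union of $\Sigma$ and the set where $-1$ is an eigenvalue of $G(z)$. It is compact, since $G(z)\to1$ at infinity. By Lemma \ref{maximal}, each point of $Y\setminus\Sigma$ is the center of a disc whose radius is less than $16$ times its measure. These discs, together with arbitrarily small discs around the points of $\Sigma$, cover $Y$.

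Extract a finite subcover. By Vitali's lemma, its discs of the first kind are covered by the triples of a disjoint subfamily. The radii of these triples add up to at most $48\mu(\C)=192\|V\|_1$. Whenever the closures of two discs meet, replace them by one disc that contains both and whose radius is at most the sum of theirs. We arrive at finitely many discs with disjoint closures, which cover $Y$, and whose radii add up to less than $200\|V\|_1$. Enlarging them slightly, we may assume that their boundaries avoid $F$ and are transversal to the curve of Proposition \ref{ida}.

Let $D=D(c,t)$ be one of these discs. On its boundary $G$ has a continuous logarithm, so $\det G=\Delta/\overline\Delta$ has winding number zero. This means that $\sum_{w\in D}\delta(w)=0$. By (C3), at most $2k$ copies of arcs cross the boundary of $D$. By (C3) and Crofton's formula in the plane, their total length inside $D$ is at most $2\pi kt$.

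Let $f$ be $1$-Lipschitz. Add the increments of $f-f(c)$ along the directed pieces of arcs inside $D$. The ends on the boundary contribute at most $2kt$ in absolute value, so \eqref{balance} gives
$$
2\sum_{w\in D}\delta(w)f(w)=2\sum_{w\in D}\delta(w)\big(f(w)-f(c)\big)\le2\pi kt+2kt .
$$
Now add over the discs and use \eqref{dualidad}.
\end{proof}

\begin{rem}
Since $\|A-B\|_1\le k\|A-B\|$, for the optimal $\sigma$ the vector of displacements is weakly majorized by the singular values of $Ck^2(A-B)$. Hence
$$
\mathcal L\big(\diag(\alpha_j-\beta_{\sigma(j)})\big)\le\mathcal L\big(Ck^2(A-B)\big)
$$
for every symmetric Lagrangian $\mathcal L$ in the sense of \cite{alv}, and in particular for every unitarily invariant norm. We do not know whether the factor $k$ can be removed from Theorem \ref{traza}.
\end{rem}

\appendix

\section{Appendix: compact operators}

The size of the matrices plays no role in Section \ref{necesario}, and the argument applies to compact operators on a Hilbert space. For $w\neq0$, let $\delta(w)$ be the difference of the multiplicities of $w$ as an eigenvalue of $A$ and of $B$, with $\delta(\infty)=0$. In Definition \ref{entrelazan} we now allow the set $F$ to accumulate at the origin.

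\begin{teo}
Let $A,B$ be compact normal operators with $\rk(A-B)\le k$. Then there is a curve of order at most $k$, with an orientation, such that \eqref{balance} holds for every $w\ne0$. Moreover, for every real $1$-Lipschitz function $f$ that vanishes near the origin,
$$
|\tr(f(A)-f(B))|\le\pi k\,\max\{\|A\|,\|B\|\}.
$$
\end{teo}
\begin{proof}
Let $\cR$ be the sum of the ranges of $V=A-B$ and $V^*$, which has finite dimension. On $\cR^\perp$ we have $A=B$ and $A^*=B^*$, so by normality $P(z)$ and $P(z)^*$ vanish there. Thus $P(z)$ is a matrix acting on $\cR$, and the curve $p$ is defined as in Lemma \ref{haz}.

By \eqref{GP}, the range of $G(z)-1$ is contained in $(B-z)^{-1}\cR$. So this subspace reduces $G(z)$, which is the identity on its orthogonal complement. The Gram--Schmidt process gives it an orthonormal basis which is real analytic in $z$. In this basis $G(z)$ is an analytic family of unitary matrices of fixed size.

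The function $\Delta(z)=\det(1+(B-z)^{-1}V)$ is meromorphic on $\hC\setminus\{0\}$, and its order at $w$ is $\delta(w)$ \cite[Section IV.6]{kato}. As $G(z)$ is similar to $(B-z)^{-1}(A-z)\cdot(A^*-\bar z)^{-1}(B^*-\bar z)$, we still have $\det G=\Delta/\overline\Delta$. The proofs of Lemma \ref{salto} and Proposition \ref{ida} now give \eqref{balance} at every $w\ne0$, using a large circle when $w=\infty$.

For the last assertion, scale so that $\max\{\|A\|,\|B\|\}=1$, and extend $f$ from the closed unit disc to a $1$-Lipschitz function for $d_S$. Only finitely many arcs have an end where $f\neq0$, so the computation in the proof of Theorem \ref{esfera} applies.
\end{proof}

\end{document}
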